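\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks, citecolor=red, linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UHP}{\mathbb{H}}
\newcommand{\cUHP}{\overline{\mathbb{H}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eox}{\hfill$\blacklozenge$}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The numerator criterion by interpolation]{Stable polynomials and bounded rational functions: the numerator criterion by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the numerator criterion for bounded rational functions on the bi-upper half plane, which Bickel, Knese, Pascoe and Sola proved in several cases and Koll\'ar proved in general. The argument is a single Lagrange interpolation along explicit polynomial arcs. The local facts about stable polynomials that it uses are derived here from the Newton--Puiseux theorem. We also deduce the existence of non-tangential limits in any number of variables from Liouville's theorem, and we read off the horn theorem from the interpolation formula.
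\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\UHP=\{z\in\C:\Im z>0\}$. A polynomial in $d$ variables is called \textbf{stable} when it has no zeros in $\UHP^d$. Stable polynomials are the denominators of bounded rational functions on $\UHP^d$ or, after a Cayley transform, on the polydisk. They may vanish on the distinguished boundary $\R^d$, and this leads to the \textbf{numerator criterion question} of Bickel, Knese, Pascoe and Sola \cite{BKPS}:
\begin{quote}
Which numerators $f$ keep $f/p$ bounded in $\UHP^d$ near a boundary zero of $p$?
\end{quote}
For $d=2$, their main theorem on this question \cite[Theorem 1.2]{BKPS} exhibits an ideal $\I$ of such numerators. It shows that there are no others at double points, at ordinary multiple points, and when all branches of $p$ have the same initial segment. They conjectured that there are never any others \cite[Conjecture 1.3]{BKPS}. Koll\'ar \cite{Kol} proved this, and Knese \cite{Kne24} later found a second proof. Related results for more variables and for the ball are in \cite{BKPS2} and \cite{KPS}.

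The purpose of this note is to give a simpler proof of the complete statement, conjecture included. No result of these papers is assumed. Apart from basic complex analysis, we use the Weierstrass preparation and Newton--Puiseux theorems, and the fact that coprime polynomials or power series in two variables have isolated common zeros.

\subsection{Local theory of stable polynomials in two variables}

Write $R_0=\C\{x,y\}$ for the ring of convergent power series at the origin, and put $\bar p(x,y)=\overline{p(\bar x,\bar y)}$. Following \cite{BKPS}, a stable polynomial is \textbf{pure stable} if it is coprime to $\bar p$, and \textbf{real stable} if it is a constant multiple of $\bar p$.

We call $p\in R_0$ \textbf{locally pure stable} if the origin is an isolated zero of the restriction of $p$ to $\UHP^2\cup\R^2$. Every pure stable polynomial that vanishes at the origin has this property, since its real zeros are also zeros of $\bar p$. The numerator criterion is phrased in terms of the following factorization from \cite{BKPS}.

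\begin{theorem}[\textbf{Puiseux Factorizations}]\label{thm:puiseux}
Let $p\in R_0$ vanish at the origin.
\begin{itemize}
\item[a.] If $p$ is locally pure stable, then $p$ is a unit times a product of irreducible Weierstrass polynomials, each of the form
\[
\prod_{\mu^m=1}\bigl(y+q(x)+x^{n}\psi(\mu x^{1/m})\bigr).
\]
Here $n$ is a positive even integer, $q\in\R[x]$ satisfies $\deg q<n$, $q(0)=0$, $q'(0)>0$, and $\psi\in\C\{t\}$ satisfies $\Im\psi(0)>0$.
\item[b.] If $p$ is a real stable polynomial divisible by neither $x$ nor $y$, then $p$ is a unit times a product of factors $y+\phi(x)$ with $\phi\in\R\{x\}$, $\phi(0)=0$ and $\phi'(0)>0$.
\end{itemize}
\end{theorem}

For locally pure stable $p$, we list all the factors in part (a), with repetition, as
\begin{equation}\label{eq:factor}
p=u\prod_{j=1}^{M}\bigl(y+q_j(x)+x^{n_j}\psi_j(x^{1/m_j})\bigr),\qquad u(0,0)\neq0.
\end{equation}
Thus $M$ is the order of vanishing of $p$ at the origin. Define
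\[
\I=\prod_{j=1}^M\bigl(y+q_j(x),\,x^{n_j}\bigr)R_0,
\qquad
[p]=\prod_{j=1}^M\bigl(y+q_j(x)+ix^{n_j}\bigr).
\]
These are the ideal and the model polynomial of \cite{BKPS}, where $n_j$ is written $2L_j$ and repeated factors are collected into powers.

\subsection{Numerators and regularity of bounded rational functions}

A function is \textbf{locally $H^\infty$} if it is analytic and bounded on $U\cap\UHP^d$ for some neighborhood $U$ of the origin. Our proof rests on the $M$ arcs
\begin{equation}\label{eq:arcs}
\gamma_j(x)=\bigl(x,\,-q_j(x)+i\,j\,x^{n_j}\bigr),\qquad j=1,\dots,M.
\end{equation}
Since $n_j$ is even, $\gamma_j(x)$ lies in $\R\times\cUHP$ when $x$ is real. The coefficient $j$ is there to keep the arcs apart.

\begin{theorem}[\textbf{Full Numerator Criterion}]\label{thm:main}
Let $p$ be locally pure stable, for instance a pure stable polynomial with $p(0,0)=0$. For $f\in R_0$, the following are equivalent.
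\begin{itemize}
\item[a.] $f/p$ is locally $H^\infty$.
\item[b.] $f/[p]$ is locally $H^\infty$.
\item[c.] For each $j$, the function $(f/p)(\gamma_j(x))$ is bounded for small real $x\ne0$.
\item[d.] $f\in\I$.
\end{itemize}
If $M=1$, then $\I=(p,\bar p)R_0$.
\end{theorem}

This contains Theorems 1.1 and 1.2 and Conjecture 1.3 of \cite{BKPS}. The hard part has been to show that boundedness implies (d), and the two earlier proofs go as follows.

Koll\'ar starts from an inequality between $f$ and the generators of $\I$ on $\R^2$. He extends it to $\C^2$ by monomializing $\I$ with real blow-ups and applying a refined valuative criterion for integral dependence. He then invokes Zariski's theorem that products of integrally closed ideals in a two-dimensional regular local ring are integrally closed.

Knese's proof is part of a larger theory of $L^{\mathfrak p}$ numerators, and it is the closest to ours. He writes $[p]=A+iB$ with $A,B$ real and interpolates along the branches of $A+tB$. That theory has to show that these branches are analytic and that, for generic real $t$, they can be matched with the branches of $[p]$. It also constructs a basis for $R_0/(A,B)$ from them.

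The idea of using Lagrange interpolation on this problem is thus Knese's, and test curves of the form $y=-q_j(x)+tx^{n_j}$ already occur in \cite{BKPS}. Our contribution is the observation that the nodes can simply be taken to be \eqref{eq:arcs}. The distances between these nodes are bounded below by looking at imaginary parts, and each term of Lagrange's formula is then visibly in $\I$. There is no generic parameter, matching of branches, dimension count or integral closure.

Two more theorems from the introduction of \cite{BKPS} have short proofs. We say that $z\to0$ \textbf{non-tangentially} in $\UHP^d$ if $\Im z_k\ge\delta|z|$ for all $k$ and some fixed $\delta>0$.

\begin{theorem}\label{thm:nt}
Let $f$ and $p$ be analytic near $0\in\C^d$, with $p\not\equiv0$. If $F=f/p$ is locally $H^\infty$, then $F$ has a non-tangential limit $F^*(0)$ at the origin.
\end{theorem}

By translation, a bounded rational function on $\UHP^d$ has a non-tangential limit at every point of $\R^d$, which is \cite[Theorem 1.4]{BKPS}. The last result describes where $F$ can stay away from this limit when $d=2$.

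\begin{theorem}\label{thm:horn}
Let $p$ be locally pure stable, let $f\in R_0$, and suppose that $F=f/p$ is locally $H^\infty$. There is a constant $C$ such that, for every $\epsilon>0$, each nonzero $(x,y)\in\cUHP^2$ that is close enough to the origin and has $|F(x,y)-F^*(0)|\ge\epsilon$ satisfies
\[
|y+q_j(x)|\le C\epsilon^{-1}|x|^{n_j}\quad\text{for some } j.
\]
\end{theorem}

This sharpens \cite[Theorem 1.5]{BKPS}, which was proved with realization formulas. We do not treat the other topics of \cite{BKPS}, such as higher non-tangential regularity and derivative integrability.

\subsection{Structure of the paper}
Section \ref{sec:local} proves Theorem \ref{thm:puiseux} and estimates $|p|$. Section \ref{sec:nt}, which is independent of the others, proves Theorem \ref{thm:nt}. Theorem \ref{thm:main} is proved in Section \ref{sec:num} and Theorem \ref{thm:horn} in Section \ref{sec:horn}. We write $X\lesssim Y$ if $X\le CY$ for a constant $C$, and $X\approx Y$ if $X\lesssim Y\lesssim X$.

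\section{Local structure of stable polynomials}\label{sec:local}

\subsection{Puiseux expansions}

We use the Weierstrass preparation and Newton--Puiseux theorems in the following form \cite[Chapters 6 and 7]{Fis}. If $p\in R_0$, $p(0,0)=0$ and $p(0,y)\not\equiv0$, then $p$ is a unit times a product of irreducible Weierstrass polynomials in $y$. Each of these can be written
\[
\prod_{\mu^m=1}\bigl(y+\Phi(\mu x^{1/m})\bigr),
\]
where $m$ is its degree, $\Phi\in\C\{t\}$ and $\Phi(0)=0$.

We call $\phi(x)=\Phi(x^{1/m})$ a \emph{branch} of $p$. We evaluate it at $x=re^{i\theta}$, for any $\theta\in\R$, by setting $x^{1/m}=r^{1/m}e^{i\theta/m}$. Then $p(x,-\phi(x))=0$. So if $p$ has no zeros in $\UHP^2$ near the origin, then for small $r$
\begin{equation}\label{eq:sign}
\Im\phi(re^{i\theta})\ge0\quad\text{whenever }\sin\theta\ge0.
\end{equation}
The case $\sin\theta=0$ follows from the case $\sin\theta>0$ by continuity.

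The next lemma goes back to \cite[Lemma C.3]{Kne15}. Its proof is a shortened form of the one in \cite{KneS}.

\begin{lemma}\label{lem:branch}
A nonzero branch $\phi$ satisfying \eqref{eq:sign} has leading term $ax$ with $a>0$. Either $\phi\in\R\{x\}$, or $\phi(x)=q(x)+x^n\psi(x^{1/m})$ with $n,q,\psi$ as in Theorem \ref{thm:puiseux}(a).
\end{lemma}

\begin{proof}
Suppose $\phi\notin\R\{x\}$. Let $cx^n$, with $n$ rational, be the first term of $\phi$ that is not a real multiple of an integer power of $x$. Let $q\in\R[x]$ be the sum of the earlier terms, and put $\omega=e^{i\pi n}$. Take $\theta=k\pi$ in \eqref{eq:sign}, divide by $r^n$ and let $r\to0$. Since $q$ is real on $\R$, we get
\[
\Im(c\,\omega^k)\ge0\quad\text{for all }k\in\Z.
\]
If the root of unity $\omega$ were not $1$, these numbers would sum to zero over a period, so they would all vanish. Then $c$ and $\omega$ would be real and $n$ would be an integer, contrary to the choice of $cx^n$. Hence $\omega=1$, so $n$ is an even integer. It follows that $c$ is not real, and therefore $\Im c>0$.

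In both cases, then, the leading term of $\phi$ is $ax^\nu$ with $\nu$ a positive integer. By \eqref{eq:sign}, the arc $\{ae^{i\nu\theta}:0\le\theta\le\pi\}$ lies in $\cUHP$, which forces $\nu=1$ and $a>0$. If $\phi\notin\R\{x\}$, this term belongs to $q$ because $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:puiseux}]
(a) The origin is an isolated real zero, so $p(0,y)\not\equiv0$ and no branch lies in $\R\{x\}$. Now apply Lemma \ref{lem:branch}.

(b) Here $p(0,y)\not\equiv0$ and no branch is zero. As $p$ is a multiple of $\bar p$, it has no zeros in $(-\UHP)^2$ either. So $\Im\phi(re^{i\theta})\le0$ when $\sin\theta\le0$, and in particular when $\theta=0$. This excludes the second alternative in Lemma \ref{lem:branch}. Thus $\phi\in\R\{x\}$, and the corresponding Weierstrass polynomial is $(y+\phi(x))^m$. Irreducibility gives $m=1$.
\end{proof}

\subsection{The size of the denominator}

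With the notation of \eqref{eq:factor}, set
\[
w_j=|y+q_j(x)|+|x|^{n_j},\qquad W=w_1\cdots w_M.
\]
Note that $W$ vanishes only at the origin. The following estimate is from \cite{BKPS}, in the form given to it in \cite{Kol}.

\begin{lemma}\label{lem:size}
On $\cUHP^2$ near the origin, $|p|\approx W\approx|[p]|$.
\end{lemma}

\begin{proof}
Consider one factor $y+\phi(x)$ of $p$ or $[p]$. Then $\phi(x)=q(x)+cx^n+o(|x|^n)$, with $n=2L$ and $\Im c>0$. For $x\in\cUHP$ we have $|\Im x^k|\le k|x|^{k-1}\Im x$, and so
\[
x^n-|x|^n=2i\,x^L\,\Im x^L=O(|x|\Im x).
\]
Hence, as $x\to0$ in $\cUHP$,
\[
\Im\phi(x)=\bigl(q'(0)+o(1)\bigr)\Im x+\bigl(\Im c+o(1)\bigr)|x|^n\gtrsim|x|^n.
\]
For $y\in\cUHP$ this gives $|y+\phi(x)|\gtrsim|x|^n$. Since $\phi-q=O(|x|^n)$, the triangle inequality yields $|y+\phi(x)|\approx|y+q(x)|+|x|^n$. Multiply over all factors.
\end{proof}

\section{Non-tangential limits}\label{sec:nt}

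As in \cite{Kne15,BKPS}, the point is that the lowest homogeneous terms of the numerator and denominator are proportional. In \cite{BKPS} this is derived from the reality of the lowest homogeneous term of auxiliary stable polynomials in $d+1$ variables. We instead restrict to lines with positive direction, a standard device for stable polynomials, and apply Liouville's theorem.

\begin{proof}[Proof of Theorem \ref{thm:nt}]
Let $P\not\equiv0$ be the lowest homogeneous term of $p$, of degree $M$. For $z\in\UHP^d$ and small $t>0$ we have $|f(tz)|\le C|p(tz)|$. Letting $t\to0$ shows that $f$ has no terms of degree less than $M$, and that its homogeneous term $Q$ of degree $M$ satisfies $|Q|\le C|P|$ on $\UHP^d$. By homogeneity and continuity, this inequality holds on
\[
S=\UHP^d\cup\R^d\cup(-\UHP)^d.
\]

Choose $v\in(0,\infty)^d$ with $P(v)\ne0$, and put $b=Q(v)/P(v)$. For $a\in\R^d$, the whole complex line $a+\C v$ lies in $S$. The rational function
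\[
\zeta\mapsto Q(a+\zeta v)/P(a+\zeta v)
\]
is therefore bounded on $\C$, so it is identically equal to its value $b$ at infinity. Clearing the denominator and setting $\zeta=0$ gives $Q(a)=bP(a)$. As $a\in\R^d$ was arbitrary, $Q=bP$.

Consequently $F(tz)\to b$ as $t\searrow0$, for every $z$ in the dense subset of $\UHP^d$ where $P(z)\ne0$. For small $t$, the functions $F(t\,\cdot)$ are uniformly bounded on $\UHP^d\cap\{|z|<2\}$. By Montel's theorem, the convergence is uniform on each compact set $\{z:|z|=1,\ \min_k\Im z_k\ge\delta\}$. This says that $F$ has non-tangential limit $b$.
\end{proof}

\section{Admissible numerators}\label{sec:num}

The arc $\gamma_j$ in \eqref{eq:arcs} is the zero set of
\[
\ell_j=y+q_j(x)-i\,j\,x^{n_j}.
\]
Put $\Pi=\ell_1\cdots\ell_M$ and $\Pi_j=\Pi/\ell_j$. Since $\ell_k$ and $x^{n_k}$ belong to the $k$-th factor of $\I$, we have
\begin{equation}\label{eq:inI}
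\Pi\in\I\quad\text{and}\quad x^{n_j}\Pi_j\in\I\quad\text{for }j=1,\dots,M.
\end{equation}

\begin{lemma}\label{lem:interp}
Let $f\in R_0$. Suppose that $|f|\lesssim W$ at $\gamma_j(x)$, for all $j$ and all small real $x$. Then there are $g\in R_0$ and $c_1,\dots,c_M\in\C\{x\}$ such that
\begin{equation}\label{eq:lagrange}
f=g\,\Pi+\sum_{j=1}^M c_j(x)\,x^{n_j}\,\Pi_j.
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$, and evaluate at $\gamma_j(x)$ for small real $x$. For $k\ne j$,
\[
|\ell_k|\ge|\Im\ell_k|=|jx^{n_j}-kx^{n_k}|\gtrsim|x|^{n_k},
\]
because $jx^{n_j}-kx^{n_k}$ vanishes to order exactly $\min(n_j,n_k)$. Therefore
\[
w_k\le|\ell_k|+(k+1)|x|^{n_k}\lesssim|\ell_k|\quad(k\ne j),\qquad w_j=(j+1)|x|^{n_j}.
\]
Multiplying, we find $|f|\lesssim W\lesssim|x^{n_j}\Pi_j|$ at $\gamma_j(x)$. So the meromorphic germ
\[
c_j(x)=\frac{f(\gamma_j(x))}{x^{n_j}\,\Pi_j(\gamma_j(x))}
\]
is bounded for small real $x\neq0$. It has no pole at $0$, that is, $c_j\in\C\{x\}$.

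Since $\Pi_k\circ\gamma_j\equiv0$ for $k\ne j$, the germ $f-\sum_kc_kx^{n_k}\Pi_k$ vanishes identically on every $\gamma_j$. A germ vanishing on $\gamma_j$ is divisible by $\ell_j$, as one sees by using $(x,\ell_j)$ as coordinates. The quotient still vanishes on the other arcs, since $\ell_j\circ\gamma_k\not\equiv0$ for $k\ne j$. Dividing by $\ell_1,\dots,\ell_M$ in turn gives \eqref{eq:lagrange}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:size} and continuity, each of (a) and (b) is equivalent to
\begin{equation}\label{eq:W}
|f|\lesssim W\quad\text{on $\cUHP^2$ near the origin.}
\end{equation}
For real $x$ the points $\gamma_j(x)$ lie in $\cUHP^2$, where $|p|\approx W$. So \eqref{eq:W} implies (c), and (c) implies the hypothesis of Lemma \ref{lem:interp}. That lemma and \eqref{eq:inI} give (d). Finally, expanding the product $W$ gives the sum of the moduli of a set of generators of $\I$, so (d) implies \eqref{eq:W}.

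If $M=1$, then $p$ and $\bar p$ are unit multiples of $y+q+x^n\psi$ and $y+q+x^n\bar\psi$, with $\psi\in\C\{x\}$. As $\psi-\bar\psi$ is a unit, they generate $(y+q,x^n)R_0=\I$.
\end{proof}

\begin{remark}\label{rem:lowest}
The hypothesis on $p$ is automatic for a bounded quotient in lowest terms. Suppose that $f$ and $p$ are coprime polynomials or coprime elements of $R_0$, that $p(0,0)=0$, and that $f/p$ is locally $H^\infty$. By continuity, $|f|\lesssim|p|$ on $\cUHP^2$ near the origin. The zeros of $p$ there are common zeros of $f$ and $p$, and these are isolated. Hence $p$ is locally pure stable. Theorem \ref{thm:main} therefore also gives Koll\'ar's formulation \cite[Theorem 3]{Kol} for meromorphic germs.
\end{remark}

\begin{example}
Let $p=(y+x+ix^2)(y+x+ix^4)$. Knese \cite{Kne24} uses this polynomial to show why his interpolation needs a generic parameter: the branches $y=-x\pm x^3$ of $A=(y+x)^2-x^6$ cannot be matched with those of $p$. Our arcs are $y=-x+ix^2$ and $y=-x+2ix^4$, along which $p$ vanishes to orders $4$ and $6$. By Theorem \ref{thm:main}, $f/p$ is locally $H^\infty$ exactly when
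\[
f(x,-x+ix^2)=O(x^4)\quad\text{and}\quad f(x,-x+2ix^4)=O(x^6).
\]
These two conditions describe the ideal $\I=\bigl((y+x)^2,\,x^2(y+x),\,x^6\bigr)R_0$. \eox
\end{example}

\section{Horn regions}\label{sec:horn}

\begin{proof}[Proof of Theorem \ref{thm:horn}]
By Lemma \ref{lem:size}, both $f$ and $p$ satisfy the hypothesis of Lemma \ref{lem:interp}. Write $f$ as in \eqref{eq:lagrange}, and likewise $p=h\Pi+\sum_jd_jx^{n_j}\Pi_j$. Setting $x=0$ gives $p(0,y)=h(0,y)y^M$, so $h(0,0)\neq0$ by \eqref{eq:factor}. Let $b=g(0,0)/h(0,0)$. Then
\[
f-bp=(g-bh)\,\Pi+\sum_{j=1}^M(c_j-bd_j)\,x^{n_j}\,\Pi_j,
\]
and $g-bh$ vanishes at the origin. Since $|\ell_k|\lesssim w_k$ and $|p|\approx W$, we obtain
\[
|F-b|\lesssim|x|+|y|+\sum_{j=1}^M\frac{|x|^{n_j}}{w_j}
\]
on $\cUHP^2\setminus\{0\}$ near the origin. At $x=y=it$ we have $w_j\gtrsim t$, so the right side tends to $0$ as $t\searrow0$. Thus $b=F^*(0)$. If $|F-b|\ge\epsilon$ and $|x|+|y|$ is small compared with $\epsilon$, then $|x|^{n_j}/w_j\gtrsim\epsilon$ for some $j$, with a constant independent of $\epsilon$. This gives the asserted inequality.
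\end{proof}

To recover \cite[Theorem 1.5]{BKPS}, let $F=f/p$ be a bounded rational function on $\UHP^2$, in lowest terms, with $p(0,0)=0$. Theorem \ref{thm:horn} applies by Remark \ref{rem:lowest}. Consider a sequence in $\R^2$ tending to the origin, along which $F$ converges to a value other than $F^*(0)$. Since every $n_j\ge2$, the sequence eventually lies in the union of the horns
\[
|y+q_j'(0)x|\le Bx^2,\qquad j=1,\dots,M,
\]
for some $B>0$. The number of these horns and their slopes depend only on $p$.

\end{document}
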